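\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\newtheorem{Remark}[Theorem]{\sc Remark}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\pf}{\noindent{\sc Proof. }}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fa}{\mathfrak{a}}
\begin{document}

\title{Conditions for inheritance of symmetry at smooth Einstein-Maxwell horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study smooth Einstein-Maxwell space-times, with any cosmological constant $\Lambda$, containing a Killing horizon whose generator is not assumed to preserve the Maxwell field. Without analyticity or any asymptotic condition, we show that the field inherits the symmetry if the horizon is non-degenerate. The same holds for a degenerate horizon with compact, non-toroidal sections if the generator is time-like outside it or, when $\Lambda\le0$, if the black hole is rotating or axisymmetric. Null fields with a variable rate of duality rotation are included, and the conclusion extends to the whole adjoining locally stationary region. An explicit solution shows that compactness is needed in the degenerate case.
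\end{abstract}

\section{Introduction}

A Killing vector $K$ of an Einstein-Maxwell space-time preserves the energy-momentum tensor, but this tensor determines the Maxwell field $F$ only up to a duality rotation. All that follows for $F$ is
\begin{equation}\label{rate}
\Lie_KF=-aF^*,
\end{equation}
with a real function $a$ defined where $F\ne0$. The field \emph{inherits} the symmetry if $\Lie_KF=0$. There are solutions for which it does not (see \cite{MW}, \cite{CNTV}), and inheritance is a standing hypothesis in black-hole uniqueness theory, including the recent work of Alexakis \cite{Al} on smooth solutions.

Tod \cite{Tod} considered asymptotically-flat black holes with spherical horizons generated by $K$. He showed that a non-zero constant $a$ makes $F$ vanish to all orders at the horizon. This excludes static degenerate black holes, and it excludes the others if the solution is analytic up to and including the horizon. He left open both the non-analytic case and the case of non-constant $a$, which can occur for null fields. Chru\'sciel, Nguyen, Tod and Vasy \cite{CNTV} later argued from infinity, and proved:

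\medskip
\emph{If (\ref{rate}) holds with a non-zero constant $a$ for the stationary Killing vector of an asymptotically-flat end, then $F$ vanishes on that end.}
\medskip

\noindent They suggested that a bifurcate horizon might force inheritance whatever the asymptotics, and they too left non-constant $a$ open. We shall confirm their suggestion with no bifurcation surface and no condition on $a$, and extend it to degenerate horizons.

Throughout, $(M,g,F)$ is a smooth, oriented, four-dimensional solution of the source-free Einstein-Maxwell equations with cosmological constant $\Lambda$ and signature $(-+++)$. A \emph{Killing horizon} of $K$ is a connected, $K$-invariant null hypersurface on which $K$ is non-zero and normal. A \emph{cross-section} is a connected surface in the horizon, without boundary, which is transverse to $K$ and meets every generator. Our main result is:

\begin{Theorem}\label{T1}
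Let $\cH$ be a Killing horizon of a complete Killing vector $K$. If $\cH$ is degenerate, suppose that it has a compact cross-section $S$, which is not a torus when $\Lambda=0$. Then $\Lie_KF=0$ on a neighbourhood of $\cH$ under any one of the following conditions:
\begin{enumerate}
\item $\cH$ is non-degenerate;
\item $K$ is time-like on a one-sided neighbourhood of $\cH$;
\item $\Lambda\le0$, and there is a Killing vector $L$ commuting with $K$ which is tangent to $\cH$ but not everywhere tangent to its generators;
\item $\cH$ is degenerate, and either $S$ is not a sphere or $F$ is non-null at some point of $\cH$.
\end{enumerate}
\end{Theorem}

In part 1, $\cH$ may be an arbitrarily thin bundle of generators. In part 3, $L$ may be an axial Killing vector, or the stationary Killing vector of a rotating black hole.

If one assumes that there is a bifurcation sphere across which $F$ is smooth, part 1 can also be extracted from Yu's electrovacuum version \cite{Yu} of the local rigidity theorem of Alexakis, Ionescu and Klainerman \cite{AIK} (see also \cite{Gi}). That assumption is not available here. The R\'acz-Wald construction \cite{RW} extends the metric to a bifurcation surface, but the phase of a non-inheriting field may oscillate without limit on approach to it. At a degenerate horizon there is no such surface, and we use instead a theorem of Rellich-Kato type, in which the horizon plays the part of infinity.

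The conclusion spreads away from the horizon:

\begin{Theorem}\label{T2}
Let $\fa$ be an abelian Lie algebra of complete Killing vectors, and let $\Omega$ be a connected component of the set of points at which some member of $\fa$ is time-like. Suppose that $K\in\fa$ has a horizon which satisfies the hypotheses of Theorem~\ref{T1} and meets $\overline\Omega$. Then:
\begin{enumerate}
\item $\Lie_KF=0$ throughout $\Omega$.
\item Every member of $\fa$ satisfies (\ref{rate}) on $\Omega$ with a constant $a$.
\item Suppose that $\fa$ is spanned by $K$ and $K'$, where $K'$ either generates a second such horizon or is the stationary Killing vector of an end in $\Omega$ which is asymptotically flat in the sense of \cite{CNTV}. Then $F$ inherits all of $\fa$ on $\Omega$.
\end{enumerate}
\end{Theorem}

When $K$ is time-like throughout the domain of outer communication (d.o.c.), these results give the nonexistence statements of \cite[Theorem 1.1]{Tod} without analyticity, asymptotic flatness, constancy of $a$ or the restriction to $\Lambda=0$. One component of the horizon is enough, and it need not be spherical.

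For a rotating black hole, $\Omega$ includes the ergoregion as far as the two Killing vectors span a time-like plane. If that is so throughout the d.o.c.\ off the axis, part 3 shows that neither the stationarity nor the axisymmetry of $F$ needs to be assumed in the Kerr-Newman uniqueness theorems, in the extremal case as well. Michalski and Wainwright \cite{MW} obtained inheritance of both symmetries from orthogonal transitivity and a non-null field. We assume neither.

Non-constant $a$ is dealt with by the next result. It disposes, near the horizon, of the Robinson-Trautman possibility discussed in the Appendix of \cite{Tod}.

\begin{Theorem}\label{T3}
Let $\cH$ be as in the first two sentences of Theorem~\ref{T1}. Suppose that $\Lambda\le0$, or that one of conditions 1--4 holds. Then there is a neighbourhood of $\cH$ on which the function $a$ of every Killing vector is locally constant.
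\end{Theorem}

\begin{Remark}\label{R4}
{\rm Compactness cannot be omitted in the degenerate case. There is a smooth solution with $\Lambda<0$ and a degenerate horizon, whose cross-section is a hyperbolic plane, outside which $K$ is time-like and $\Lie_KF$ vanishes nowhere.}
\end{Remark}

Section 2 contains the near-horizon analysis and the proofs for non-degenerate horizons. Degenerate horizons are treated in Section 3. In Section 4 we prove Theorem~\ref{T2} and list the cases which we have not settled. The example of Remark~\ref{R4} is in the Appendix.

\medskip

We end this section with two general facts about duality rotations. Put $\cF=F+iF^*$, so that the field equations are
\[
d\cF=0,\qquad R_{ab}-\Lambda g_{ab}=T_{ab}:=\cF_{ac}\overline{\cF}_b{}^c .
\]
We call any closed two-form of the same duality as $\cF$ a Maxwell field. Such a form satisfies a linear wave equation with principal part $\Box_g$.

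An orientation-preserving isometry preserves $T_{ab}$, so it multiplies $\cF$ pointwise by a phase. Hence every Killing vector $X$ preserves the open set $P=\{\cF\ne0\}$, and
\[
\Lie_X\cF=ia_X\cF\ \mbox{ on }P,\qquad \Lie_X\cF=0\ \mbox{ off }P,
\]
with $a_X$ real and smooth on $P$.

Call a smooth real function $\theta$ on $P$ \emph{admissible} if $d\theta\wedge\cF=0$. Each $a_X$ is admissible because $\Lie_X\cF$ is closed. If $\theta$ is admissible then so is $X\theta$, as one sees by taking the Lie derivative of $d\theta\wedge\cF=0$. In spinors, admissibility reads $\phi^{AB}\nabla_{AA'}\theta=0$. So where $d\theta\ne0$, the field is null, $l=\nabla\theta$ is its repeated principal null direction, and
\begin{equation}\label{dust}
T_{ab}=\mu\, l_al_b,\qquad \mu>0 .
\end{equation}

\begin{Lemma}\label{ray}
Let $\theta$ be admissible, with $d\theta\ne0$ at $q\in P$. Then the inextendible geodesic with initial tangent $l(q)$ stays in $P\cap\{d\theta\neq0\}$ and has tangent $l$. Along it, $\mu$ has a positive lower bound on each bounded range of the affine parameter.
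\end{Lemma}

\pf On the open set $P\cap\{d\theta\ne0\}$, $l$ is a null gradient, so $\nabla_ll=0$. Conservation of $T_{ab}$ gives $l(\log\mu)=-\nabla_al^a$. With $\sigma_{ab}$ the shear, Raychaudhuri's equation becomes
\[
(\mu^{-1/2})''=-\tfrac12(\sigma_{ab}\sigma^{ab}+R_{ab}l^al^b)\,\mu^{-1/2}\le0 .
\]
A concave function is bounded above on bounded intervals, which gives the bound on $\mu$ while the geodesic is in this set. At a first point of exit, (\ref{dust}) would give $T_{ab}\ne0$. That point would then lie in $P$, with $\nabla\theta$ equal by continuity to the non-zero tangent of the geodesic. So there is no such point.\qed

We call these geodesics the \emph{rays} of $\theta$.

\begin{Lemma}\label{spread}
Let $\fa$ be an abelian algebra of Killing vectors which are complete on a connected open set $\Omega$, with some member time-like at each point of $\Omega$. Let $\Omega'\subset\Omega$ be non-empty, open and invariant under $\fa$.
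\begin{enumerate}
\item An admissible function which vanishes on $P\cap\Omega'$ vanishes on $P\cap\Omega$.
\item If $X\in\fa$ and $da_X=0$ on $P\cap\Omega'$, then $a_X$ is constant on $P\cap\Omega$.
\end{enumerate}
\end{Lemma}

\pf For part 1, replace the function $\theta$ by $\arctan\theta$, so that it is bounded. Let $\cE=\theta\cF$ on $P$ and $\cE=0$ elsewhere. This continuous form is closed in the sense of distributions. To see this, take a smooth $\chi$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and use any auxiliary norm. The smooth forms $\chi(|\cF|/\varepsilon)\cE$ tend to $\cE$ as $\varepsilon\to0$. Their exterior derivatives are
\[
\varepsilon^{-1}\theta\,\chi'(|\cF|/\varepsilon)\,d|\cF|\wedge\cF,
\]
which are locally uniformly bounded and tend to zero pointwise.

We may take $\Omega'$ to be the largest invariant open set on which $\cE=0$. Let $q\in\Omega$ lie in its closure, and choose $X\in\fa$ time-like at $q$. Choose a small ball $B$ through $q$, transverse to $X$, on which $X$ is time-like. Pull back by the flow to $\mathbb R\times B$, with $X=\partial_t$. The components of $\cE$ are bounded, and they vanish on $\mathbb R\times B'$ for some non-empty open $B'\subset B$.

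Let $u$ be the convolution of these components in $t$ with a Schwartz function whose Fourier transform is supported in $[-n,n]$. Regard $u$ as a function on $B$ with values in the Hilbert space of those elements of $L^2(\mathbb R,(1+t^2)^{-1}dt)^6$ whose Fourier transforms are supported in $[-n,n]$. On this space $\partial_t$ is convolution with a Schwartz function, and so is bounded. The wave equation for $\cE$ has $t$-independent coefficients, and therefore gives
\[
g^{ij}\partial_i\partial_ju+C^i\partial_iu+C^0u=0,
\]
where $C^i$ and $C^0$ are smooth functions with values in the bounded operators. The matrix $g^{ij}$ is positive-definite because $X$ is time-like.

Interior regularity and Aronszajn's unique continuation theorem \cite{Ar} rest on $L^2$ estimates for the scalar operator $g^{ij}\partial_i\partial_j$. Summing these over an orthonormal basis, we may apply both to $u$, so $u=0$. As the kernel can approximate the delta function, $\cE=0$ on $\mathbb R\times B$. (This step is an elementary case of Tataru's theorem \cite{Ta}.) The same argument, with the same $B$, applies to each translate of $\cE$ by the group generated by $\fa$. Thus $q\in\Omega'$, and so $\Omega'=\Omega$.

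For part 2, apply part 1 to $Ya_X$ for each $Y\in\fa$. Then $\nabla a_X$, which is null or zero, is orthogonal to a time-like vector at each point of $P\cap\Omega$, and so vanishes. Hence $a_X$ equals a constant $c$ on a component of $P\cap\Omega$. That component is invariant, so part 1 applies to $a_X-c$.\qed

Taking $\theta=1$, we see also that $\cF$ vanishes on $\Omega$ if it vanishes on a non-empty open subset.

\section{Near-horizon analysis}

Let $S$ be the compact cross-section or, in the non-degenerate case, a small disc in $\cH$ transverse to $K$ through a given point. The null geodesics normal to $S$ and transverse to $\cH$, together with the flow of $K$, define a local diffeomorphism from $\mathbb R\times(-\varepsilon,\varepsilon)\times S$ into $M$. We pull everything back by it. In these Gaussian null coordinates, $K=\partial_v$, the horizon is $\rho=0$, and
\begin{equation}\label{gnc}
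g=2\,dv\,d\rho+W dv^2+\gamma_{AB}\,\vartheta^A\vartheta^B,\qquad \vartheta^A=dx^A+\rho h^Adv,
\end{equation}
where $W=-2\kappa\rho+\rho^2W_1$. The coefficients are smooth and independent of $v$. The surface gravity $\kappa$ is constant by the zeroth law \cite[\S12.5]{Wa}.

Put $n=d\rho+\frac12Wdv$, and let $\epsilon$ be the suitably oriented area form of $\gamma$. Any Maxwell field can be written
\[
dv\wedge\alpha_A\vartheta^A+n\wedge\beta_A\vartheta^A+\phi\,\big(dv\wedge n+\tfrac i2\epsilon_{AB}\vartheta^A\wedge\vartheta^B\big),
\]
where the one-forms $\alpha$ and $\beta$ on $S$ lie in opposite eigenspaces of the Hodge star of $\gamma$. The quantities $\alpha,\phi,\beta$ correspond to the Newman-Penrose scalars $\phi_0,\phi_1,\phi_2$. With
\[
\xi=\alpha+\tfrac12W\beta+i\rho\phi\,\iota_h\epsilon,
\]
and $d_S$ the exterior derivative on $S$, the $vAB$ and $v\rho A$ components of Maxwell's equations are
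\begin{eqnarray}
i\,\partial_v\phi\;\epsilon&=&d_S\xi,\label{m1}\\
\partial_v\beta&=&\partial_\rho\xi-d_S\big(\phi-\rho\,\beta(h)\big).\label{m2}
\end{eqnarray}

For $\cF$ itself, Raychaudhuri's equation gives $0=T_{ab}K^aK^b=|\alpha|^2$ on $\cH$. Using (\ref{m1}), we have
\begin{equation}\label{onH}
\alpha=0,\qquad\partial_v\phi=0\qquad\mbox{on }\cH .
\end{equation}
In particular, $\cF$ is non-null at a point of $\cH$ exactly when $\phi\ne0$ there.

The following is Tod's induction \cite{Tod}, which we need for test fields.

\begin{Lemma}\label{flat}
Let $\cE$ be a Maxwell field, smooth on $\rho\ge0$ or on $\rho\le0$, with $\alpha=0$ on $\cH$ and $\Lie_K\cE=ia\cE$ for a real constant $a\ne0$. Then $\cE$ vanishes to all orders at $\cH$.
\end{Lemma}

\pf Suppose that $\alpha=O(\rho^{j+1})$ and $\phi,\beta=O(\rho^j)$, as is true for $j=0$. Then $\xi=O(\rho^{j+1})$, so (\ref{m1}) gives $\phi=O(\rho^{j+1})$. With subscripts denoting Taylor coefficients, the terms of order $\rho^j$ in (\ref{m2}) are
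\[
\big(ia+(j+1)\kappa\big)\beta_j=(j+1)\alpha_{j+1}.
\]
The two sides lie in opposite eigenspaces, so $\beta_j=\alpha_{j+1}=0$. This is the hypothesis for $j+1$.\qed

Now let $\cH$ be non-degenerate. Reversing $K$ if necessary, we take $\kappa>0$. As in \cite{RW}, set $V=e^{\kappa v}$ and $\rho=-UV$. Then (\ref{gnc}) becomes
\[
g=-\frac2\kappa\,dU\,dV+\frac{U^2W_1}{\kappa^2}\,dV^2+\gamma_{AB}\,\vartheta^A\vartheta^B,\qquad\vartheta^A=dx^A-\frac U\kappa h^AdV .
\]
This metric extends smoothly from $V>0$ to all of $|UV|<\varepsilon$. We assume nothing about extending $\cF$. The hypersurfaces $U=0$ and $V=0$ are null, with induced metric constant along their generators. So $R_{ab}N^aN^b=0$ for the normal $N$ of either.

Let $o$ be the point of $U=V=0$ with the same $x^A$ as the given point of $\cH$. If $\mathcal O$ is any neighbourhood of $o$, the orbits of $K$ through $\mathcal O\cap\{V>0\}$ fill a neighbourhood of the given generator.

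We first prove Theorem~\ref{T3}. Every null vector at $o$ is transverse to $U=0$ or to $V=0$. The set of null directions is compact, so there is a neighbourhood $\mathcal O$ such that every null geodesic through a point of $\mathcal O$ reaches $UV=0$ in one direction or the other.

Suppose that an admissible $\theta$ has $d\theta\neq0$ at a point of $\mathcal O\cap\{V>0\}$, which we may take to lie off $\cH$. Follow the ray to its first point on $UV=0$. There it is transverse to the null hypersurface which it meets, since otherwise it would be a generator. By (\ref{dust}), Lemma~\ref{ray} and continuity of the Ricci tensor, $R_{ab}N^aN^b>0$ at that point, which is a contradiction. Translates of $\theta$ along $K$ are also admissible. Hence every admissible function is locally constant on a $K$-invariant neighbourhood $\cN$ of the generator. This proves Theorem~\ref{T3} in the non-degenerate case.

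\medskip

The function $a=a_K$ might still take many values on $\cN$, so we isolate one. Let $\widehat P\subset\cN$ be the open set on which the Taylor series of $\cF$ is non-zero. The set $P\cap\cN$ is dense in $\widehat P$. Near any point of $\widehat P$, some coordinate derivative $\partial^\nu\cF_{bc}$ is non-zero, and the smooth function
\[
\partial^\nu(\Lie_K\cF)_{bc}\big/\,i\partial^\nu\cF_{bc}
\]
equals $a$ on $P$. Its differential vanishes on a dense set, so $a$ extends to a locally constant function on $\widehat P$.

Fix $a_0\ne0$. Define $\cE=\cF$ on $\widehat P\cap\{a=a_0\}$, and $\cE=0$ on the rest of $\cN$. All derivatives of $\cF$ vanish on the common boundary, so $\cE$ is a smooth Maxwell field. It satisfies the hypotheses of Lemma~\ref{flat}.

In the coordinates $(U,V,x^A)$, the components of $\cE$ are therefore sums of terms $U^jV^c\,e(UV,x)$, where $j\ge0$, $c\in\mathbb C$, and $e$ vanishes to all orders when its first argument is zero. So $\cE$ extends smoothly by zero to $V\le0$. It is the sum of two smooth Maxwell fields, supported in $\{U\ge0,V\ge0\}$ and in $\{U\le0,V\ge0\}$.

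Put $t=U+V$ and $z=V-U$. The first field vanishes for $t\le0$, and so vanishes near $o$ by uniqueness for the Cauchy problem. For the second we use H\"ormander's theorem \cite[Theorem 28.3.4]{Ho}, whose Carleman estimate can be applied to each component. It takes the following form:

\medskip
\emph{Let $s(o)=0$, let $ds(o)$ be space-like, and suppose that $\nabla^2s(N,N)<0$ for all null $N\ne0$ at $o$ with $N(s)=0$. Then the smooth solutions, on a given neighbourhood of $o$, of a linear system with principal part $\Box_g$ which vanish where $s<0$ all vanish on a fixed neighbourhood of $o$.}
\medskip

\noindent Take $s=z-Ct^2$. At $o$ we have $\nabla^2s=\nabla^2z-2C\,dt^2$, and $N(t)\ne0$ for null $N\neq0$, so the hypothesis holds for large $C$. The second field is supported in $z\ge|t|$, where $s\ge0$ near $o$. So it too vanishes near $o$. (Uniqueness outside a bifurcate null hypersurface is due to Ionescu and Klainerman \cite{IK}, and its reduction to H\"ormander's theorem to Lerner \cite{Le}.)

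The neighbourhood on which $\cE$ vanishes does not depend on $a_0$. Hence $a$ takes no non-zero value on the orbits through it, which proves part 1 of Theorem~\ref{T1}.\qed

\section{The degenerate case}

In this section $\kappa=0$ and $S$ is compact. Let $\Pi$ be the projection onto the eigenspace containing $\beta$. For the field $\cF$ on $\cH$, (\ref{m2}) gives
\[
\partial_v\beta=-\Pi\,(d_S\phi-i\phi\,\iota_h\epsilon).
\]
By (\ref{onH}) the right side is independent of $v$. Since $|\beta|$ is also independent of $v$, both sides vanish. This is a linear Cauchy-Riemann equation for $\phi$, so locally $\phi$ is a non-vanishing multiple of a holomorphic function. Unless $\phi\equiv0$, its zeros are isolated and their indices all have the same sign. The indices of a complex function on a closed surface sum to zero. Hence $\phi$ vanishes everywhere on $\cH$ or nowhere.

If $\phi$ vanishes nowhere, then $\cF$ is non-null on a connected invariant neighbourhood of $\cH$. Every admissible function is constant there, and $a_K=0$ by (\ref{onH}). So Theorems~\ref{T1} and \ref{T3} hold in this case.

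From now on, let $\phi=0$ on $\cH$. Then $T_{ab}$ is proportional to $K_aK_b$ on $\cH$. Writing $g(K,K)=\rho^2f$, we have the vacuum near-horizon equations on $S$ (see \cite{DL}):
\begin{equation}\label{nhg}
\mathrm{Ric}(\gamma)_{AB}=\tfrac12h_Ah_B-\nabla_{(A}h_{B)}+\Lambda\gamma_{AB},\qquad f=\tfrac12|h|^2-\tfrac12\nabla_Ah^A+\Lambda .
\end{equation}
On a sphere, these and the Gauss-Bonnet theorem give
\[
\int_Sf=4\pi+\frac14\int_S|h|^2>0 .
\]
So $K$ is space-like somewhere on each side of $\cH$, arbitrarily close to it, and condition 2 fails. Thus, in the cases still to be considered, either $S$ is not a sphere, or $S$ is a sphere and $\Lambda\le0$.

For a positive function $\Gamma$ on $S$, the substitution $\rho=\Gamma r$ gives
\begin{equation}\label{deg}
g=\Gamma\,(2\,dv\,dr+Ar^2dv^2)+\gamma_{AB}(dx^A+rk^Adv)(dx^B+rk^Bdv),
\end{equation}
where $k=\Gamma h+\nabla\Gamma$ and $A=\Gamma f-|k|^2/\Gamma$. The \emph{near-horizon geometry} is (\ref{deg}) with $A$, $k$ and $\gamma$ evaluated at $r=0$. We use the classification of the solutions of (\ref{nhg}):
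\begin{itemize}
\item If $S$ has positive genus, then $h=0$ on $\cH$ \cite{DKLS}. As a torus with $\Lambda=0$ is excluded, $\Lambda<0$ and the near-horizon geometry is the product of $AdS_2$ with a hyperbolic surface. Taking $\Gamma=1/|\Lambda|$, we have $k=0$ and $A=-1$ on $\cH$.
\item If $S$ is a sphere and $\Lambda\le0$, the near-horizon geometry is that of the extremal Kerr or Kerr-anti-de Sitter metric \cite{DL}. One can choose $\Gamma$ so that, on $\cH$, $k$ is a non-zero Killing vector of $\gamma$ preserving $\Gamma$, and $A$ is a negative constant. We scale $\Gamma$ to make this constant $-1$.
\end{itemize}
We work on the side $r>0$. The other side is treated by reversing the signs of $v$ and $r$.

Put $e_+=r^{-1}\partial_v$ and $e_-=r\partial_r$, so that $[e_+,e_-]=e_+$. Call a tensor \emph{regular} if its components in the frame $(e_+,e_-,\partial_A)$ are independent of $v$ and smooth up to $r=0$. The metric (\ref{deg}) is regular, and so is its inverse,
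\begin{equation}\label{inv}
g^{-1}=\Gamma^{-1}\big(2e_-(e_+-k)-Ae_-^2\big)+\gamma^{-1}.
\end{equation}
Hence the connection coefficients and curvature components in this frame are smooth up to $r=0$, where they equal those of the near-horizon geometry.

\medskip

We can now finish the proof of Theorem~\ref{T3}. In the near-horizon geometry, a boost of $AdS_2$ about a point changes $r\,dv$ by an exact form, which can be compensated by the flow of $k$. Each point is therefore fixed by isometries which boost the null vectors
\[
N_1=e_-,\qquad N_2=e_+-k+\tfrac12e_- .
\]
So $\Psi_2$ is the only Weyl scalar which survives in the corresponding tetrad. It vanishes nowhere in the geometries listed above, so $N_1$ and $N_2$ are their only principal null directions. By continuity, the principal null directions of $g$ approach these, uniformly in our frame, as $r\to0$.

Suppose that an admissible $\theta$ has $d\theta\ne0$ at a point with $r>0$ small. The rays of a null Maxwell field are shear-free, so by the Sachs equation $l$ is a principal null direction of the Weyl tensor all along the ray. Now
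\[
N_1(r)=r,\quad g(K,N_1)=\Gamma r,\qquad N_2(r)=\tfrac12r,\quad g(K,N_2)=-\tfrac12\Gamma r+O(r^2).
\]
Hence the conserved quantity $E=g(K,l)$ is non-zero. While $r$ is small, we have $|l(r)|\ge c|E|$ for a constant $c>0$, and the frame components of $l$ are $O(|E|/r)$. In one direction, then, the ray continues until $r\to0$, and this takes finite affine parameter.

By Lemma~\ref{ray}, $T_{ab}K^aK^b=\mu E^2$ stays bounded away from zero on this part of the ray. But $T_{ab}K^aK^b$ is a continuous function of $(r,x)$ which vanishes at $r=0$. This contradiction proves Theorem~\ref{T3}.\qed

For Theorem~\ref{T1} we bring in $L$. If $S$ is not a sphere, set $L=0$. If $S$ is a sphere, we are under condition 3. Then $L$ induces a non-zero vector field on the space of generators, which preserves $\gamma$ and $h$. This field must be a constant multiple of $k$. Otherwise the two would generate $\mathfrak{so}(3)$, forcing $h=0$, which contradicts (\ref{nhg}) for $\Lambda\le0$. Rescale $L$ so that it induces $k$.

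On $\cH$ we have $g(K,\cdot)=d\rho$. Since $L$ is tangent to $\cH$ and preserves $g(K,\cdot)$, it follows that $L\rho=O(\rho^2)$. Also $L\Gamma=O(\rho)$, so $Lr=O(r^2)$. In both cases, therefore,
\begin{equation}\label{Lk}
L=k+rY,\qquad Y\mbox{ a regular real vector field}.
\end{equation}
At a point with coordinate $r$, the combination $K-rL$ has norm $r^2(-\Gamma+O(r))$. So it is time-like when $r$ is small.

The function
\[
Q=C\,g(K,L)^2-g(K,K)=r^2\big(C|k|^4-|k|^2+\Gamma+O(r)\big)
\]
is invariant under $K$ and $L$, and the bracket is positive near $\cH$ when the constant $C$ is large. For small $r_0$, and then small $Q_0$, the collar $\Omega_+=\{0<r<r_0,\ Q<Q_0\}$ is connected, and $K$ and $L$ are complete on it. By Theorem~\ref{T3} and Lemma~\ref{spread}, $a=a_K$ and $a_L$ are constant on $\Omega_+$. It remains to show that $\cF=0$ on $\Omega_+$ if $a\ne0$.

Choose finitely many vector fields on $S$ which span each tangent plane. Let $e_i$ run through these and $e_\pm$, and let $u$ be the column of functions $\cF(e_i,e_j)$. Then $e_+u=iau/r$, and by Lemma~\ref{flat}, $u$ vanishes to all orders at $r=0$. For the rest of this section $\nabla$ denotes differentiation on $S$, and $\simeq$ denotes equality up to terms bounded by a constant times $|u|/r+|e_-u|+|\nabla u|$. The wave equation for $\cF$ gives $\Box_gu\simeq0$. By (\ref{inv}), this is
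\begin{equation}\label{wave}
2iar^{-1}e_-u-2e_-(ku)-Ae_-^2u+\Gamma\gamma^{AB}\nabla_A\nabla_Bu\simeq0 .
\end{equation}

The second term in (\ref{wave}) destroys ellipticity where $K$ is space-like, and we use $L$ to remove it. Since $a_L$ is constant and the brackets $[L,e_i]$ are regular, $Lu$ is a regular matrix times $u$. So (\ref{Lk}) gives
\[
ku=Ju+r(b\,e_-+y)u,
\]
where the matrix $J$, the real function $b$ and the real vector field $y$ tangent to $S$ are all regular. Substitute this in (\ref{wave}), divide by the coefficient $1+O(r)$ of $e_-^2u$, and put $t=-\log r$. On completing the square we obtain
\[
(\partial_t+r\tilde y)^2u-2iae^t(\partial_t+r\tilde y)u+\sigma^{AB}\nabla_A\nabla_Bu\simeq0,
\]
where $\tilde y$ and $\sigma^{AB}$ are real and regular, and $\sigma^{AB}=\Gamma\gamma^{AB}$ at $r=0$.

Now transport the coordinates $x^A$ along $\partial_r-\tilde y$. This change is smooth up to $r=0$, and it turns $\partial_t+r\tilde y$ into $\partial_t$. Finally, restrict to $v=0$ and put $u=\exp(iae^t)\psi$. With a prime for $\partial_t$, the result is
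\begin{equation}\label{helm}
|\psi''-B\psi+a^2e^{2t}\psi|\le C\,(e^t|\psi|+|\psi'|+|\nabla\psi|).
\end{equation}
Here $B(t)=-\mathrm{div}(\sigma\nabla\,\cdot\,)$, with the divergence taken using a fixed area form. This operator is symmetric and non-negative on $L^2(S)$, and
\begin{equation}\label{Bprime}
|\langle B'w,w\rangle|\le Ce^{-t}\langle Bw,w\rangle .
\end{equation}

Inequality (\ref{helm}) is a perturbed Helmholtz equation on a cone with radial coordinate $e^t$. We need a theorem of Rellich-Kato type \cite{Ka} for it. The weight in the proof is modelled on those of \cite[\S17.2]{Ho}.

\begin{Lemma}\label{rellich}
Let $a\ne0$ be real, and let $\psi$ satisfy (\ref{helm}). If $\psi$ and its derivatives are $O(e^{-jt})$ for every $j$, then $\psi=0$ for large $t$.
\end{Lemma}

\pf Let $\tau\ge1$, and let $t_0\ge2$ be large. On $t\ge t_0$ put
\[
p=\tau(1-e^{-t/2}),\qquad G=\tau^3e^{-t/2}+\tau e^{2t},\qquad m=1+\tau e^{-t}.
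\]
Then $\tau/2\le p\le\tau$. Also $G\ge\tau^{5/2}$, as one sees by separating the cases $e^t\le\tau$ and $e^t\geq\tau$. Comparing the four terms of $m(\tau^2+e^{2t})$ with $G$ gives
\begin{equation}\label{small}
m(\tau^2+e^{2t})\le2\delta G,\qquad\delta:=e^{-t_0/2}+\tau^{-1/2}.
\end{equation}

Let $\omega$ be the primitive of $p$ which vanishes at $t_0+1$. Let $\chi$ be a cut-off which is $0$ near $t_0$ and $1$ for $t\ge t_0+1$. Put $w=e^\omega\chi\psi$, which still decays faster than every exponential. Then
\[
e^\omega(\partial_t^2-B+a^2e^{2t})(\chi\psi)=\cS w+\cA w,
\]
where
\[
\cS=\partial_t^2-B+p^2+a^2e^{2t},\qquad \cA=-2p\,\partial_t-p' .
\]
Below, norms are those of $L^2(S)$, integrals are over $t\geq t_0$, and constants $C$ are independent of $\tau$ and $t_0$. Define
\[
I=\int m\big(\|w'\|^2+\langle Bw,w\rangle+(\tau^2+e^{2t})\|w\|^2\big).
\]

Integration by parts gives
\[
2\,\mathrm{Re}\int\langle\cS w,\cA w\rangle=\int\Big(4p'\|w'\|^2+(4p^2p'-p'''+4a^2pe^{2t})\|w\|^2-2p\langle B'w,w\rangle\Big).
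\]
Here $p'>0$, and because $a\neq0$ the coefficient of $\|w\|^2$ is at least $G/C$. By (\ref{Bprime}), the last term contributes at most $CI$. Hence
\begin{equation}\label{c1}
\int\big(\|\cS w\|^2+G\|w\|^2\big)\le C\int\|\cS w+\cA w\|^2+CI .
\end{equation}

Next, pairing $\cS w$ with $mw$ gives
\[
\int m\big(\|w'\|^2+\langle Bw,w\rangle\big)=\int\big(m(p^2+a^2e^{2t})+\tfrac12m''\big)\|w\|^2-\mathrm{Re}\int m\langle\cS w,w\rangle .
\]
We have $m''\le m\le2\tau$, and so $m|\langle\cS w,w\rangle|\le\tau^{-1}\|\cS w\|^2+2\tau^2m\|w\|^2$. With (\ref{small}), it follows that
\begin{equation}\label{c2}
I\le C\delta\int\big(\|\cS w\|^2+G\|w\|^2\big).
\end{equation}

Finally, (\ref{helm}) gives $\int\|\cS w+\cA w\|^2\le CI+C_1$. The constant $C_1$ comes from $t\le t_0+1$, where $\omega\le0$, so it is independent of $\tau$. Combining this with (\ref{c1}) and (\ref{c2}), we find $I\le C\delta(I+C_1)$.

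Fix $t_0$ so that $C\delta\le\frac12$ for all large $\tau$. Then $I\le C_1$. Since $\omega\ge\tau/2$ for $t\ge t_0+2$, we have
\[
\int_{t_0+2}^\infty\|\psi\|^2\le C_1e^{-\tau},
\]
and we let $\tau\to\infty$.\qed

Thus, if $a\ne0$, then $\cF$ vanishes for small $r>0$, and by Lemma~\ref{spread} it vanishes on $\Omega_+$. Whatever the value of $a$, we have $\Lie_K\cF=0$ on $\Omega_+$. This completes the proof of Theorem~\ref{T1}.\qed

\section{The exterior region}

We now prove Theorem~\ref{T2}. The neighbourhood $\cN$ of $\cH$ on which we have obtained Theorems~\ref{T1} and \ref{T3} depends only on the metric. The pull-back of $\cF$ by any isometry generated by $\fa$ solves the field equations with the same metric, so both theorems hold for it on $\cN$. Let $\Omega'$ be the union of the translates of $\cN\cap\Omega$, which is non-empty, open and invariant. On $P\cap\Omega'$ we then have $a_K=0$, and $da_X=0$ for all $X\in\fa$. Parts 1 and 2 follow from the two parts of Lemma~\ref{spread}.

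For part 3, if $K'$ generates a second horizon, apply part 1 to $K'$. If $K'$ is the stationary Killing vector of an asymptotically-flat end, then $a_{K'}$ is constant by part 2. If this constant is non-zero, the theorem of \cite{CNTV} quoted in Section 1 makes $F$ vanish on the end, and hence on $\Omega$ by Lemma~\ref{spread}. In every case $\Lie_{K'}F=0$ on $\Omega$.\qed

Our arguments do not exclude the following possibilities for a smooth black hole with compact horizon sections:
\begin{itemize}
\item The horizon is degenerate and uncharged, with the near-horizon geometry of extremal Kerr or Kerr-anti-de Sitter, but the space-time has no Killing vector $L$ as in condition 3. Then $K$ is space-like at points arbitrarily near the horizon. Theorem~\ref{T3} still applies, but we cannot remove the second term of (\ref{wave}).
\item The horizon is degenerate and uncharged, and is either a flat torus with $\Lambda=0$ or a sphere with $\Lambda>0$. In the second case, $K$ is again space-like at points arbitrarily near the horizon.
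\item Inheritance fails only outside $\Omega$, for example in the ergoregion of a metric with a single Killing vector.
\item The space-time is not asymptotically flat, all its horizons have the same generator, and a different Killing vector is not inherited, with constant $a$.
\end{itemize}

\section*{Appendix: a Siklos metric with null Maxwell field}

The example of Remark~\ref{R4} belongs to Siklos's family of waves in anti-de Sitter space \cite{Si}. Take $\Lambda=-3$, and put $u=t-x$ and $\zeta=y+iz$. On $z>0$ let
\[
g=z^{-2}\big(-dt^2+dx^2+dy^2+dz^2+H(z)\,du^2\big),\qquad \cF=e^{ib(u)}e^{i\zeta}\,du\wedge d\zeta,
\]
where $b$ is a real polynomial. The form $\cF$ is closed, and it has the required duality for one choice of orientation. We have
\[
R_{ab}+3g_{ab}=\Big(\frac{H'}z-\frac{H''}2\Big)\nabla_au\nabla_bu,\qquad T_{ab}=2z^2e^{-2z}\,\nabla_au\nabla_bu .
\]
So the field equations hold with
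\[
H=-\big(z^2+z+\tfrac12\big)e^{-2z}.
\]
The Killing vector $K=\partial_t$ is complete and everywhere time-like, and $\Lie_K\cF=ib'(u)\cF$.

To exhibit the horizon, write $(x,y,z)=\mathbf n/r$, with $\mathbf n$ in the open upper unit hemisphere, and put $v=t-1/r$. Then
\[
g=n_3^{-2}\big(2\,dv\,dr-r^2dv^2+|d\mathbf n|^2\big)+z^{-2}H\,du^2 .
\]
The last term and $\cF$ both contain the factor $e^{-z}=e^{-n_3/r}$. Their remaining factors, and all derivatives of these, grow at most polynomially in $1/r$, locally uniformly in $(v,\mathbf n)$. So both extend smoothly by zero to $r\le0$, where the metric is locally anti-de Sitter.

The hypersurface $r=0$ is a degenerate Killing horizon of $K$. Its cross-section has the metric $n_3^{-2}|d\mathbf n|^2$ of the hyperbolic plane. With $b(u)=u$ we have $a=1$, and $\Lie_KF\ne0$ at every point with $r>0$. With $b(u)=u^2$, the function $a$ is nowhere locally constant. Thus Theorems~\ref{T1} and \ref{T3} both fail for degenerate horizons without compact sections.

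\end{document}
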